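# A short proof of the Bailey–Hawtin classification of binary completely transitive codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey and Hawtin classified the binary completely transitive codes of minimum distance at least 5 whose codeword stabiliser lies in a given list of almost simple groups. There are thirteen such codes. We give a short proof that uses no computer calculation, no classification of 2-neighbour-transitive codes and no tables of submodules. The proof also excludes the symplectic groups, which they left open.

## 1. The theorem

Let $M$ be a set of size $m$. We identify the words of $V=\mathbb F_2^M$ with the subsets of $M$. The isometries of $V$ are the maps $v\mapsto hv+a$ with $h\in\mathrm{Sym}(M)$ and $a\in V$. Two codes are *equivalent* if an isometry takes one to the other.

For a code $C\subseteq V$, let $\delta$ be its minimum distance, $\rho$ its covering radius and $C_i$ the set of words at distance $i$ from $C$. Let $X$ be the group of isometries preserving $C$. The code is *completely transitive* if each of $C_0,\dots,C_\rho$ is an $X$-orbit. We assume $0\in C$, and write $G=X_0\le\mathrm{Sym}(M)$ and $T=\mathrm{soc}(G)$.

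Three of the thirteen codes are the Hadamard $(12,24,6)$ code, its punctured $(11,24,5)$ code and the Nordstrom–Robinson $(15,256,5)$ code. The other ten have a common description.

Let $\mathcal G$ be the extended Golay code on a 24-set $\Omega=M\sqcup S$, where $s=|S|\le3$. Let $R=\{w\cap M:w\in\mathcal G\}$ be the punctured code, and define the linear *tail map*
$$\tau:R\to\mathbb F_2^S,\qquad \tau(w\cap M)=w\cap S.$$
For a subset $D$ of the cube $\mathbb F_2^S$, put $\mathcal G(D)=\tau^{-1}(D)$.

**Table 1.** The ten codes $\mathcal G(D)$.

| $m$ | $D$ | size, $\delta$, $\rho$ | name in [BH] |
|---|---|---|---|
| 24 | $\mathbb F_2^0$ | $2^{12},8,4$ | $\mathcal G_{24}$ |
| 23 | $\mathbb F_2$ | $2^{12},7,3$ | $\mathcal G_{23}$ |
| 23 | $\{0\}$ | $2^{11},8,7$ | $\mathcal G_{23}^\perp$ |
| 22 | $\mathbb F_2^2$ | $2^{12},6,3$ | $\mathcal G_{22}$ |
| 22 | $\{00,11\}$ | $2^{11},6,7$ | $\mathcal E_{22}$ |
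| 22 | $\{00,10\}$ | $2^{11},7,6$ | $\mathcal S_{22}$ |
| 21 | $\mathbb F_2^3$ | $2^{12},5,3$ | $\mathcal P^\perp$ |
| 21 | $j$ antipodal pairs, $j=1,2,3$ | $j\cdot2^{10},5,6$ | $\mathcal L$; $\langle\mathcal L,\Delta_1\rangle$; $\langle\mathcal L,\Delta_1\rangle\cup\langle\mathcal L,\Delta_2\rangle$ |

**Theorem.** *Let $C$ be completely transitive, with $|C|>2$ and $\delta\ge5$. Suppose that $m\in\{11,12\}$, or that $(T,m)$ is one of:*

- *$(A_7,15)$, $(\mathrm{PSL}_3(4),21)$, $(M_{22},22)$, $(M_{23},23)$, $(M_{24},24)$;*
- *$(\mathrm{PSL}_2(r),r+1)$ with $r\ge23$ odd;*
- *$(\mathrm{PSU}_3(r),r^3+1)$ with $r$ odd, or $(\mathrm{Ree}(r),r^3+1)$;*
- *$(\mathrm{HS},176)$, $(\mathrm{Co}_3,276)$, or $(\mathrm{Sp}_{2d}(2),2^{d-1}(2^d\pm1))$ with $d\ge3$.*

*Then $C$ is equivalent to one of the thirteen codes above. Conversely, all thirteen are completely transitive.*

As usual, the case $\mathrm{Ree}(3)$ means $G=\mathrm{Ree}(3)$, whose socle is $\mathrm{PSL}_2(8)$.

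### Previous work

Bailey and Hawtin [BH] proved this theorem without the symplectic groups, with $r\equiv\pm1\pmod 8$ for $\mathrm{PSL}_2(r)$, and with a Mathieu socle specified for $m=11,12$. See also the survey [HP2]. I know of no other proof.

Their argument starts from the Hawtin–Praeger characterisation of binary 2-neighbour-transitive codes [HP1]. It then uses the submodule results of Ivanov and Praeger [IP], the characterisation of the Nordstrom–Robinson code in [GP2], and the full submodule lattice for $\mathrm{PSL}_3(4)$. It relies on computer calculations for $\mathrm{PSL}_3(4)$, $\mathrm{PSL}_2(r)$, $\mathrm{PSU}_3(r)$, $\mathrm{Ree}(3)$, HS and $\mathrm{Co}_3$.

### What is new

None of those ingredients is used here, and no result of [BH] is assumed. There are three main changes.

1. One double count (Lemma 1(b)) restricts the density of every $G$-invariant family of small sets. With elementary counting, it replaces the computer calculations for the small and sporadic groups.
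2. The codes of lengths 21 to 24, linear or not, are all shown to have the form $\mathcal G(D)$. Their classification becomes a question about a cube of dimension at most 3.
3. One orbit count proves that all ten codes of Table 1 are completely transitive.

I retain from [BH] the use of designs, of the translation subgroup of $X$, and of the bound $2^m\le(m+1)|X|$.

### Quoted results

We use textbook coding and design theory, and the facts about the Golay, Hadamard and Nordstrom–Robinson codes stated in Sections 5 and 6. We also use the following.

**(A)** The list of finite 2-transitive groups, with the standard properties of their actions [DM, §7.7], [At]. Like the original proof, ours therefore depends on the classification of finite simple groups.

**(B)** The Landazuri–Seitz bounds [LS]. For odd $r$, a nontrivial representation in characteristic 2 has dimension at least $(r-1)/2$ for $\mathrm{PSL}_2(r)$ with $r>9$. It has dimension at least $r(r-1)$ for $\mathrm{PSU}_3(r)$ and $\mathrm{Ree}(r)$ with $r>3$.

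## 2. A double count

Except when proving the converse, we assume that $C$ satisfies the hypotheses of the Theorem. Put $t=\lfloor\delta/2\rfloor$, and call the codewords of weight $\delta$ *blocks*. Blocks exist because $X$ is transitive on $C$, and $\delta<m$ because $|C|>2$. Part (a) below is well known [GT].

**Lemma 1.**

**(a)** *The blocks form a $t$-$(m,\delta,\lambda)$ design, and the blocks through a $t$-set are otherwise disjoint. Hence $1\le\lambda\le(m-t)/(\delta-t)$, and the numbers*
$$\lambda_j=\lambda\binom{m-j}{t-j}\Big/\binom{\delta-j}{t-j}\qquad(0\le j\le t)$$
*are integers.*

**(b)** *Let $\mathcal F$ be a $G$-invariant family of $i$-sets. Suppose that its density $|\mathcal F|/\binom mi$ has denominator $q>1$ in lowest terms. Then $\delta\le2i$. If $\delta=2i$, then $q$ divides $\lambda+1$, and $\lambda+1\le m/i$.*

**(c)** *If $\delta=5$, then $3\lambda$ is the size of a union of orbits of a two-point stabiliser in $G$ on the other $m-2$ points. If also $m$ is even, then $4\mid\lambda$.*

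*Proof.* (a) Every $t$-set $v$ lies in $C_t$, so the number of codewords at distance $\delta-t$ from $v$ is independent of $v$. These codewords are the blocks through $v$, together with $0$ when $\delta=2t$. Two blocks sharing $t+1$ points would be at distance at most $2(\delta-t-1)<\delta$.

(b) Suppose $\delta\ge2i$, so that all $i$-sets lie in $C_i$. Consider the set of pairs $(x(0),x(f))$ with $x\in X$ and $f\in\mathcal F$. Each codeword is the first entry of exactly $|\mathcal F|$ pairs. By transitivity, each word of $C_i$ is the second entry of the same number $j$ of pairs. This count, and the same count for the family of all $i$-sets, give
$$|C|\,|\mathcal F|=j\,|C_i|,\qquad |C|\binom mi=n\,|C_i|,\tag{1}$$
where $n$ is the number of codewords at distance $i$ from an $i$-set. So the density is $j/n$, and $q\mid n$. If $\delta>2i$ then $n=1$, a contradiction. If $\delta=2i$ then $n=\lambda+1\le m/i$ by (a).

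(c) The blocks through two points cover an invariant set of $3\lambda$ further points, and $\lambda_1=\lambda(m-1)/4$. ∎

By (b), $G$ is transitive on 2-sets. For the listed socles $G$ has even order, so it is 2-transitive, and by (A) its action is the usual one.

We record the orbit lengths of a two-point stabiliser on the other points in four cases (see [At], [Hi], [Ta]):

- $A_7$: $1$ and $12$.
- HS: $12$, $72$ and $90$.
- $\mathrm{Co}_3$: $112$ and $162$.
- $\mathrm{Sp}_{2d}(2)$: $2^{2d-2}$ and $m-2-2^{2d-2}$. Here $4\mid m$.

In each case $G=T$. The lengths are distinct, so each orbit corresponds to a $G$-orbit of unordered triples.

Lemma 1(b) now gives Table 2. In each row, every $(i-1)$-set lies in the same number of members of the family, and the density is that number divided by $m-i+1$.

**Table 2.**

| $T$ | invariant family | density | conclusion |
|---|---|---|---|
| $A_7$ | lines of $\mathrm{PG}(3,2)$ | $1/13$ | $\delta=5$ |
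| $\mathrm{PSL}_3(4)$ | collinear triples | $3/19$ | $\delta=5$ |
| $M_{22}$ | 4-subsets of hexads of $S(3,6,22)$ | $3/19$ | $\delta\le7$ |
| $\mathrm{PSL}_2(r)$ | harmonic 4-sets | $3/(r-2)$, or $1/(r-2)$ in characteristic 3 | $\delta\le7$ |
| $\mathrm{PSU}_3(r)$, $\mathrm{Ree}(r)$ | collinear triples of the unital $S(2,r+1,r^3+1)$ | $1/(r^2+r+1)$ | $\delta\le6$; $\delta=5$ if $r=3$ |
| HS | an orbit of triples | $12/174=2/29$ | $\delta\le6$ |
| $\mathrm{Co}_3$ | an orbit of triples | $112/274=56/137$ | $\delta=5$ |
| $\mathrm{Sp}_{2d}(2)$ | an orbit of triples | $2^{2d-2}/(m-2)$ | $\delta=5$ |

Harmonic means that the cross-ratio lies in $\{-1,2,1/2\}$. In that row $q\ge(r-2)/3>m/4$. In the last row $q=(m-2)/2>m/3$.

**Proposition 2.** *$T$ is not $\mathrm{Co}_3$, $\mathrm{Sp}_{2d}(2)$, $\mathrm{HS}$, $\mathrm{PSL}_2(23)$, $\mathrm{PSU}_3(3)$ or $\mathrm{Ree}(3)$.*

*Proof.* For $\mathrm{Co}_3$ and $\mathrm{Sp}_{2d}(2)$ we have $\delta=5$. Neither orbit length is divisible by 12, and nor is their sum. This contradicts Lemma 1(c).

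Let $T=\mathrm{HS}$. If $\delta=5$, Lemma 1(c) gives $\lambda\in\{4,24,28\}$. If $\delta=6$, Lemma 1(b) gives $\lambda\in\{28,57\}$. Now HS has an element $g$ of order 5 with exactly six fixed points (class 5B in [At]). It permutes the $\lambda$ blocks through a $t$-set of fixed points. If it preserves such a block, it fixes the other three points of that block. There is room for at most one such block, so $\lambda\equiv0$ or $1\pmod5$, a contradiction.

For the last three groups, Table 2 leaves four pairs $(m,\delta)$. In each, $\lambda<9$ by Lemma 1(a).

- For $(24,5)$ and $(28,5)$, we have $4\mid\lambda$, and $\lambda_0=138\lambda/5$ or $189\lambda/5$. So $20\mid\lambda$.
- For $(24,6)$, we have $\lambda_1=253\lambda/10$. So $10\mid\lambda$.
- For $(24,7)$, we have $\lambda_1=253\lambda/15$. So $15\mid\lambda$.

Each is impossible. ∎

## 3. Translations

Lengths 11, 12 and 15 are treated in Section 6. Until then, $T$ is one of $\mathrm{PSL}_3(4)$, $M_{22}$, $M_{23}$, $M_{24}$, or belongs to one of the families
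$$\mathrm{PSL}_2(r)\ (r\ge25),\qquad \mathrm{PSU}_3(r)\ (r\ge5),\qquad \mathrm{Ree}(r)\ (r\ge27),\qquad r\text{ odd}.\tag{2}$$

Let $K=\{v:v+C=C\}$. This is a $G$-invariant subspace contained in $C$. Let $H\ge G$ be the group of coordinate permutations induced by $X$. Then
$$|X|=|K|\,|H|=|C|\,|G|.\tag{3}$$

**Lemma 3.** *$T=\mathrm{soc}(H)$, and $c+gc\in K$ for every $g\in T$ and every $c$ in the linear span $\langle C\rangle$.*

*Proof.* First, $H$ does not contain $A_m$. Otherwise, choose a block $c$, a 3-cycle $h$ not preserving $c$, and an element $x:v\mapsto hv+a$ of $X$. The map $x^2:v\mapsto h^2v+ha+a$ changes only the three coordinates moved by $h$, so it fixes every codeword. Applying it to $0$ and to $c$ gives $h^2c=c$, a contradiction.

Now apply (A) to the 2-transitive group $H\ge T$. For $21\le m\le24$, the list leaves only $\mathrm{soc}(H)=T$.

In case (2), $m-1$ is a power of an odd prime $p$, with $m\ge26$ and $m\ne28$. The group $H$ is not affine, since by (B) $T$ does not embed in $\mathrm{GL}_d(2)$ when $2^d=m$. The only other socles of such degree in the list are $\mathrm{PSL}_2(m-1)$ and, when $m-1=u^3$, the groups $\mathrm{PSU}_3(u)$ and $\mathrm{Ree}(u)$. Their Sylow $p$-subgroups all have order $m-1$, but have nilpotency class 1, 2 and 3 respectively. So none of these groups contains another. Since $H/\mathrm{soc}(H)$ is soluble, $T\le\mathrm{soc}(H)$, and equality follows.

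Finally, let $c\in C$ and $g\in T$, and choose $x:v\mapsto hv+c$ in $X$. Since $h^{-1}gh\in T\le X$, the group $X$ contains
$$x\,(h^{-1}gh)\,x^{-1}g^{-1}:\ v\mapsto v+c+gc.$$
So $c+gc\in K$. This extends to $\langle C\rangle$ by linearity. ∎

## 4. The three infinite families

**Proposition 4.** *$T$ is none of the groups in (2).*

*Proof.* For each $z\in M$, the stabiliser $T_z$ has a subgroup $U$ of odd order that is regular on $M\setminus\{z\}$. Suppose $\delta$ is odd, and take a block $c$ missing $z$. By Lemma 3,
$$M\setminus\{z\}=\sum_{u\in U}uc\in c+K\subseteq C.$$
Two choices of $z$ give codewords at distance 2. So $\delta$ is even, and Table 2 gives $\delta=6$.

**The groups $\mathrm{PSL}_2(r)$.** We adapt the proof of the square-root bound for quadratic residue codes [MS, Ch. 16].

Write $M=\mathbb F_r\cup\{\infty\}$. Deleting $\infty$ maps $V$ onto the group algebra $A$ of $(\mathbb F_r,+)$ over $\mathbb F_2$, and maps $K$ onto an ideal $K^*$. Fix a nontrivial character $\psi:(\mathbb F_r,+)\to\overline{\mathbb F}_2^{\,\times}$. The characters of $A$ are the maps
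$$v\mapsto\hat v(y)=\sum_{\alpha\in v\setminus\{\infty\}}\psi(\alpha y)\qquad(y\in\mathbb F_r).$$
As $r$ is odd, $A$ is semisimple. So every ideal is the common kernel of the characters vanishing on it.

The ideal $K^*$ has no word of weight 2, so some character with $y\ne0$ vanishes on it. Choose $g:\alpha\mapsto\alpha+u$ in $T$ with $\psi(uy)\ne1$. For $c\in C$, Lemma 3 gives $(1+\psi(uy))\hat c(y)=0$, and so $\hat c(y)=0$. Since $T$ contains the multiplications by nonzero squares,
$$\hat c(z)=0\quad\text{whenever $c\in C$ and $z/y$ is a nonzero square.}\tag{4}$$

Let $\nu$ be a nonsquare. The blocks form a 3-design, so there are blocks $a\cup\{\infty\}$ and $b\cup\{\infty\}$, where $a,b$ are 5-subsets of $\mathbb F_r$ with $0,\nu\in a$ and $0,1\in b$. Let $w$ be the product in $A$ of $a$ and $\nu b=\{\nu\beta:\beta\in b\}$. Then $\hat w(z)=\hat a(z)\hat b(\nu z)$. This is $1$ for $z=0$, and by (4) it is $0$ for $z\ne0$. Hence $w$ is the all-one word.

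Thus every element of $\mathbb F_r$ occurs an odd number of times among the 25 sums $\alpha+\nu\beta$ with $\alpha\in a$ and $\beta\in b$. The element $\nu$ occurs at least twice, so $r<25$. This is a contradiction.

**The groups $\mathrm{PSU}_3(r)$ and $\mathrm{Ree}(r)$.** Since $K$ has no word of weight 2, $T$ acts nontrivially on $V/K$. By (B),
$$|V/K|\ge2^{r(r-1)}.\tag{5}$$
Write $r=p^f$. Then $|H|\le|\mathrm{Aut}(T)|<2fr^8\le(r-1)r^8$. As $X$ has at most $m+1$ orbits on $V$, (3) gives
$$|V/K|\le(m+1)|H|<(r^3+2)(r-1)r^8<r^{12}.$$
For $r\ge7$ this contradicts (5), because $2^r>r^2$.

There remains $\mathrm{PSU}_3(5)$, with $m=126$. By Lemma 1(b), a word $w\in C_3$ has $\lambda+1\ge31$ nearest codewords. They differ from $w$ on disjoint triples. By (1), $|C_3|\le|C|\binom{126}3/31=10500\,|C|$.

Let $v\in C_i$ with $i\ge3$, and choose $w\in C_3$ at distance $i-3$ from $v$. Each codeword nearest to $w$ is at distance exactly $i$ from $v$, so it also differs from $v$ on its triple. Hence $v$ has at least 93 neighbours in $C_{i-1}$, and at most 33 in $C_{i+1}$. Counting edges gives $|C_{i+1}|\le\frac12|C_i|$ for $i\ge3$. Therefore
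$$|V|\le(1+126+7875+2\cdot10500)\,|C|<2^{15}|C|.$$
By (3), $|C|/|K|=|H:G|\le|\mathrm{Out}(T)|=6$. So $|V/K|<2^{18}$, contradicting (5). ∎

## 5. Lengths 21 to 24

Use the notation of Section 1, with $s=24-m$. We need these standard facts [CS, Chs. 10–11], [DM, Ch. 6].

- $\mathcal G$ is self-dual with minimum distance 8, and its octads form an $S(5,8,24)$. Each coset contains either a word of weight at most 3, or six words of weight 4 that partition $\Omega$.
- $M_{24}$ is 5-transitive. The pointwise stabiliser of an octad has order 16 and is regular on the other 16 points.
- $T$ is the pointwise stabiliser of $S$ in $M_{24}$. Its normaliser in $\mathrm{Sym}(M)$ is the setwise stabiliser $N$ of $S$, which induces $\mathrm{Sym}(S)$ on $S$.
- When $s=3$, the words of weight 5 in $R$ come from the octads containing $S$, and are the lines of $\mathrm{PG}(2,4)$.

It follows that $\tau$ is onto, that $\ker\tau=R^\perp$, and that $p+gp\in R^\perp$ for all $p\in R$ and $g\in T$.

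Call $a\subseteq M$ *short* if $|a|\le4$ when $s=0$, or $|a|\le3$ when $s>0$, excluding collinear triples when $s=3$. Short sets have three properties.

**(S1)** *Every word is $p+a$ with $p\in R$ and $a$ short.* Reduce the word modulo $\mathcal G$ to a set of size at most 4, chosen to meet $S$ if its size is 4 and $s>0$. Then delete $S$. If $s=3$ and a collinear triple remains, add its line.

**(S2)** *$T$ is transitive on the short sets of each size.* Indeed $T$ is $(5-s)$-transitive, and $\mathrm{PSL}_3(4)$ is transitive on triangles.

**(S3)** *A short set $a$ has distance $|a|$ from $R$.* Indeed $R$ has minimum distance $8-s$, and a triangle lies in no line.

The averaging step in the next proof is modelled on James's submodule theorem [Ja].

**Lemma 5.** *A $T$-invariant subspace $W\le V$ with no word of weight 2 is contained in $R$.*

*Proof.* First suppose $W\supseteq R^\perp$. Let $p+a\in W$, with $p\in R$ and $a$ short. If $a\neq\emptyset$, exchange one point of $a$ to obtain another short set. By (S2), this set is $ga$ for some $g\in T$. Since $p+gp\in R^\perp\subseteq W$, the weight-2 word $a+ga$ lies in $W$, a contradiction. So $W\subseteq R$ in this case.

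Next let $Q\subseteq M$ be the complement in $\Omega$ of an octad containing $S$. Let $Z\subseteq R^\perp$ be the span of the $T$-images of $Q$. Then $Z^\perp\supseteq R\supseteq R^\perp$. By 2-transitivity, $Z^\perp$ has no word of weight 2. The first case gives $Z^\perp=R$.

Now suppose that $W$ is arbitrary and $W\not\subseteq R=Z^\perp$. Then some $w\in W$ meets $Q$ in an odd number of points. The pointwise stabiliser $E\le T$ of the octad satisfies
$$\sum_{g\in E}gw=Q.$$
So $W\supseteq Z=R^\perp$, and the first case gives a contradiction. ∎

Let $\Gamma$ be the group of maps $v\mapsto hv+p$ with $h\in N$ and $p\in R$. It permutes the fibres of $\tau$, and induces the full isometry group of the cube $\mathbb F_2^S$. In particular, isometric sets $D$ give equivalent codes $\mathcal G(D)$. When $s=3$, the cube group contains the antipodal map and induces $S_4$ on the four antipodal pairs.

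**Proposition 6.** *If $T$ is $\mathrm{PSL}_3(4)$, $M_{22}$, $M_{23}$ or $M_{24}$, then $C$ is equivalent to a code in Table 1.*

*Proof.* The span $\langle C\rangle$ has no word $v$ of weight 2. Otherwise some $v+gv$ with $g\in T$ would have weight 2, and it would lie in $K\subseteq C$ by Lemma 3.

Nor does $K^\perp$ have a word of weight 2. Otherwise it would contain them all, and $K\subseteq\{\emptyset,M\}$. But take a block $c$, and $g\in T$ fixing one point of $c$ and moving another outside $c$. Then $c+gc\in K$ is neither $\emptyset$ nor $M$.

Applying Lemma 5 to $\langle C\rangle$ and to $K^\perp$ gives
$$R^\perp\subseteq K\subseteq C\subseteq R.$$
As $C$ is a union of cosets of $K$, we have $C=\mathcal G(D)$ for some $D$ containing $0$. Lemma 3 gives $H\le N$, so $X\le\Gamma$. Hence the isometries of the cube that preserve $D$ are transitive on $D$.

- If $s\le1$, every possible $D$ is in Table 1.
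- If $s=2$, transitivity excludes $|D|=3$. The set $D=\{00\}$ gives $\delta\ge8$, contrary to Table 2. So $D$ is an edge, a diagonal or the whole square.
- If $s=3$, then $\delta=5$ by Table 2, so $111\in D$. By transitivity, $D$ is a union of antipodal pairs. It is determined up to isometry by their number. ∎

**Proposition 7.** *Every code in Table 1 is completely transitive.*

*Proof.* Let $\Gamma_D$ be the stabiliser of $\mathcal G(D)$ in $\Gamma$. It suffices to show that $\Gamma_D$ has at most $\rho+1$ orbits on $V$.

Put $D'=\mathbb F_2^S\setminus D$. In every row of Table 1, the stabiliser of $D$ in the cube group is transitive on $D$, and on $D'$ if it is nonempty. Since $\Gamma_D$ contains the translations by $R^\perp$, it is transitive on $\mathcal G(D)$ and on $\mathcal G(D')$. The stabiliser in $\Gamma_D$ of $p\in R$ contains the maps $v\mapsto p+g(v+p)$ for $g\in T$, and $N$ preserves shortness. So by (S2):

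> For $p\in R$ and $a$ short, the $\Gamma_D$-orbit of $p+a$ depends only on $|a|$ and on whether $\tau(p)\in D$.

By (S1), this accounts for all orbits.

If $D'=\emptyset$, there is one orbit for each size of short set, and (S3) finishes the proof.

Otherwise $s>0$, and there are at most eight orbits. Let $e$ be the greatest distance between a point of $D$ and a point of $D'$. Then $e\le2$, since for $s=3$ the set $D$ is closed under antipodes. Every word of $\mathcal G(D')$ is at distance at least $8-e$ from $\mathcal G(D)$, so $\rho\ge8-e$. If $e=1$, we are done.

If $e=2$, choose $p\in\mathcal G(D)$ and a 2-set $y\subseteq S$ with $\tau(p)+y\in D'$. Let $a$ be a short triple. The octad through $a\cup y$ meets $S$ exactly in $y$, since for $s=3$ the triple $a$ is not collinear. Write this octad as $a\cup a'\cup y$. The triple $a'$ is also short, since otherwise the octad through $a'\cup y$ would contain all three points of $S$. Now
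$$p+a=(p+a+a')+a',\qquad \tau(p+a+a')=\tau(p)+y\in D'.$$
So two of the eight orbits coincide, leaving at most $7\le\rho+1$. ∎

## 6. Lengths 11, 12 and 15

We use two classical uniqueness results.

- A code of length 12 and minimum distance 6 with at least 24 words is equivalent to the Hadamard code. (Its $\pm1$ vectors have pairwise nonpositive inner products, so they form an orthogonal basis together with its negatives. The Hadamard matrix of order 12 is unique [Ha].) All its punctured codes are equivalent.
- Every $(15,256,5)$ code is equivalent to the Nordstrom–Robinson code [Sn].

**Lengths 11 and 12.** The design argument here is close to that of [GP1].

Since $G$ is transitive on 2-sets, the codewords of any weight strictly between $0$ and $m$, if there are any, form a 2-design. By Fisher's inequality there are at least $m$ of them. If $\delta\ge7$, Plotkin's bound gives $|C|\le2\delta/(2\delta-m)\le7$, which is too small. So $\delta\le6$, and $\lambda\le3$ by Lemma 1(a).

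Integrality of $\lambda_{t-1}=\lambda(m-t+1)/4$ now excludes $(m,\delta)=(11,6)$ and $(12,5)$. It forces $\lambda=2$ for $(12,6)$ and $(11,5)$.

For $(12,6)$ there are 22 blocks. If these and $0$ were all the codewords, then by transitivity any two codewords would be at distance 6. This would give 23 pairwise orthogonal $\pm1$ vectors in $\mathbb R^{12}$. So $|C|\ge24$, and $C$ is the Hadamard code.

For $(11,5)$, the two blocks through a pair are at distance 6. By transitivity there are codewords of weight 6, and hence at least 11 of them. So $C$ has at least 12 even words. An element of $X$ taking $0$ to a block interchanges even and odd words, so $|C|\ge24$. Adding a parity bit gives the Hadamard code, and $C$ is its punctured code.

**Length 15, with $T=A_7$.** Table 2 gives $\delta=5$, and Lemma 1(c) gives $3\lambda=12$. Thus every triangle of $\mathrm{PG}(3,2)$ lies in a block, and none of the 35 lines does. So the triples in $C_3$ are exactly the lines.

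Every 4-set contains a triangle, and is therefore within distance 3 of $C$. By transitivity on $C$, it follows that $\rho=3$.

Let $n$ be the number of codewords nearest to a word of $C_3$. They differ from it on disjoint triples, so $n\le5$. Counting all words gives
$$2^{15}=|C|\left(1+15+105+\frac{35}{n}\right).$$
Hence $121n+35$ divides $2^{15}n$. For $n=1,2,3,4$, it has the prime factor $13$, $277$, $199$, $173$ respectively. So $n=5$ and $|C|=256$, and $C$ is the Nordstrom–Robinson code.

**The converse for these three codes.** This is known [GP1, GP2], and [BH] also quotes it from the literature. We recall the deduction from the following standard data (see [Ha], [Be], [At]; all are collected in [GP1, GP2]).

For the Hadamard, punctured Hadamard and Nordstrom–Robinson codes, $X$ is transitive on $C$, and $\rho=t+1$ equals $4$, $3$, $3$ respectively. The group $G$ is $M_{11}$, $\mathrm{PSL}_2(11)$, $A_7$ respectively. It is $t$-transitive and has exactly two orbits on $(t+1)$-sets.

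Every word of $C_i$ is $X$-equivalent to an $i$-set, so $C_0,\dots,C_t$ are orbits. A $(t+1)$-subset of a block is within distance $t$ of $C$. So only one of the two orbits of $(t+1)$-sets lies in $C_{t+1}$, and $C_{t+1}$ is an orbit too.

Together with Propositions 2, 4, 6 and 7, this proves the Theorem. ∎
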